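\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\sO{{\mathcal O}}
\newcommand\sA{{\mathcal A}}
\newcommand\sD{{\mathcal D}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sK{{\mathcal K}}
\newcommand\comp{{\mathbb C}}
\newcommand\TT{{\mathbb T}}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\newcommand\gr{\operatorname{gr}}
\newcommand\rk{\operatorname{rk}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\step[1]{\medskip\noindent{\bf #1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Vector bundles for which a jet bundle is a sum of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
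\maketitle

\begin{abstract}
We classify the triples $(X,E,k)$, where $E$ is a holomorphic vector bundle on a compact K\"ahler manifold $X$ and $k\ge1$, such that the jet bundle $J_k(E)$ is a direct sum of line bundles. Di Rocco and Sommese treated the case in which $X$ is projective, $E$ has rank one, and the summands are all isomorphic.

\noindent{\em 2020 Mathematics Subject Classification}. 14J60, 14M25, 32J27.\newline
\indent{\em Keywords and phrases.} jet bundle, compact K\"ahler manifold, toric variety, projective space, quadric surface.
\end{abstract}

\section*{Introduction}
Let $E$ be a holomorphic vector bundle on a complex manifold $X$. The jet bundle $J_k(E)$ records the Taylor expansions of local sections of $E$ up to order $k$. It is assembled from the bundles $S^j\Omega_X\otimes E$ by extensions that involve the Atiyah classes of $E$ and of $X$, and one expects it to be a sum of line bundles only in special situations. Sommese \cite{So} studied the line bundles with a trivial jet bundle. Di Rocco and Sommese \cite{DS} considered line bundles $L$ and $H$ on a projective manifold with $J_k(L)\cong H\oplus\dots\oplus H$. They proved that either $X$ is Abelian and $L\in{\rm Pic}^0(X)$, or $(X,L)=(\pn n,\sO(a))$ with $a\ge k$ or $a<0$.

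Here we remove three hypotheses from their theorem. The summands of $J_k(E)$ may be arbitrary line bundles, $E$ may have any rank, and $X$ may be any compact K\"ahler manifold. Theorem \ref{main} gives the complete list, which can be summarized as follows.

For line bundles and $k=1$, the basic examples are the smooth projective toric $r$-folds whose rays lie on at most $r+1$ lines. All others are flat bundles with such a fibre over a manifold whose tangent bundle is a sum of line bundles. These bases cannot be avoided, since $J_1(\sO_X)=\sO_X\oplus\Omega_X$, and they are uniformized by products of curves \cite{BPT}. For line bundles and $k\ge2$, we find flat projective space bundles over \'etale quotients of tori. When $k=2$ the fibre may also be $(\pn1)^r$, and there is one isolated example, $\sO(1,1)$ on the quadric surface. Indecomposable bundles of higher rank occur only on the quadric surface. There is exactly one for $k=1$, there are some of arbitrarily large rank for $k=2$, and there are none for $k\ge3$.

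The jets of line bundles on projective space are well known; see \cite{DS,Ma}, and \cite{KMRR} for the line in positive characteristic. Jahnke and Radloff \cite{JR} asked the different question of when $J_k(E)\to J_{k-1}(E)$ has a section. We use one of their results, and Lemma \ref{classes} is a relative analogue of their computation. The appearance of toric varieties is in the spirit of Jaczewski's theorem on generalized Euler sequences \cite{Ja,KW}, which we do not use.

\section{Preliminaries}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\ge1$, $E$ is a nonzero vector bundle on $X$, and $k\ge1$. We write $\Delta$ for a polydisc, and $\sG^\oplus$ for a sum of copies of $\sG$. A bundle is {\em split} if it is a direct sum of line bundles. By the Krull--Schmidt theorem \cite{At}, a direct summand of a split bundle on a compact manifold is split.

A line bundle on $X$ is {\em flat} if it has a holomorphic connection, or equivalently if it comes from a unitary character of $\pi_1(X)$. A {\em torus quotient} is the quotient of a compact complex torus, possibly a point, by a finite group acting freely. If $T_X$ has a holomorphic connection, then $X$ is a torus quotient \cite{IKO}.

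The functor $J_k$ is exact, and $J_k(E)^*$ is the sheaf of differential operators $E\to\sO_X$ of order at most $k$. There are exact sequences
$$0\to S^k\Omega_X\otimes E\to J_k(E)\to J_{k-1}(E)\to0 .$$
On any complex manifold there are natural isomorphisms
\begin{equation}\label{sym}
H^i(\sG\otimes J_k(E))\cong H^i(J_k(\sG)\otimes E),
\end{equation}
since both sides are the cohomology of $\sG\boxtimes E$ on the $k$-th neighbourhood of the diagonal.

For a submersion $\pi:X\to Y$, let $J^\pi_k(E)$ be the bundle of jets along the fibres. It satisfies the analogue of (\ref{sym}) for $R^i\pi_*$. Let $F^j\subset J_k(E)$ consist, over $y\in Y$, of the jets of sections of ${\mathfrak m}_y^jE$. Then
$$\gr^j:=F^j/F^{j+1}=\pi^*S^j\Omega_Y\otimes J^\pi_{k-j}(E).$$
On a product $Z\times\Delta$, with $E$ pulled back from $Z$, Taylor expansion gives $J_k(E)=\bigoplus_j\gr^j$.

Given a split bundle $J$ and a rational curve, let $J^{\ge c}$ be the sum of the summands having degree at least $c$ on the curve, and put $J^{[c]}=J^{\ge c}/J^{\ge c+1}$. Thus $J^{\ge c}$ is a direct summand of $J$, and $J^{[c]}$ is split. This filtration restricts to the Harder--Narasimhan filtration on every deformation of the curve. On a projective space bundle the curve will always be a line in a fibre. We use the same notation for the relative Harder--Narasimhan filtration of any bundle of constant splitting type on the fibres of a $\pn1$-bundle.

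We will need the following results.
\begin{itemize}
\item[(A)] If $X$ is not uniruled, there is a K\"ahler class for which every torsion free quotient of $\Omega_X$ has nonnegative degree. For projective $X$ this is due to Miyaoka \cite{Mi}. In general it follows from \cite{Ou} and \cite[Corollary 5.2]{CP}.
\item[(B)] Let $Z$ be a projective manifold, and let $f$ be a general member of a minimal covering family of rational curves. If some nonzero subsheaf of $T_Z$ pulls back under $f$ to an ample bundle, then a dense open subset of $Z$ is a $\pn r$-bundle with $r\ge1$ \cite[Proposition 2.7]{ADK}.
\item[(C)] An integrable subbundle of $T_X$ with one compact rationally connected leaf is the relative tangent bundle of a submersion $X\to Y$ \cite[Corollary 2.11]{Ho}. (The base is K\"ahler, by integration along the fibres.)
\item[(D)] The vector fields on $X$ having a zero form the Lie algebra of a connected linear algebraic group, which acts faithfully and meromorphically on $X$ \cite{F1,Li}. In particular, orbit closures of connected algebraic subgroups are unirational subvarieties, and the elements inducing the identity on a given closed complex subspace form an algebraic subgroup.
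\item[(E)] If $X$ contains a rational curve and $J_2(E)\to J_1(E)$ has a section, then $X\cong\pn n$ and $E\cong\sO(1)^\oplus$ \cite[Proposition 3.1]{JR}.
\end{itemize}

\begin{lemma}\label{equiv}
If an algebraic torus $\TT$ acts holomorphically on $X$ and on a split bundle $\sG$, then $\sG$ is a sum of $\TT$-invariant line subbundles.
\end{lemma}
\begin{proof}
A maximal torus of the linear algebraic group $\Aut(\sG)\rtimes\TT$ containing $\TT$ meets $\Aut(\sG)$ in a maximal torus. The latter commutes with $\TT$, acts faithfully, and has dimension at least $\rk\sG$. Its weight subbundles therefore have rank one.
\end{proof}

\begin{lemma}\label{end}
Let $\pi:X\to Y$ be a $\pn r$-bundle with $\dim Y>0$. If $\pi^*S^j\Omega_Y\otimes A$ is split for some $j\ge1$ and some bundle $A\ne0$, then $T_Y$ and $A$ are split.
\end{lemma}
\begin{proof}
It suffices to show that $T_Y$ is split. The endomorphism bundle of $\pi^*S^j\Omega_Y\otimes A$ has $\pi^*\End(T_Y)$ as a summand, so $\End(T_Y)$ is split. If $T_Y$ has a summand $N$ of rank one, then $T_Y\otimes N^{-1}$ is a summand of $\End(T_Y)$ and we are done.

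Otherwise let $W$ be any indecomposable summand of $T_Y$, and let $M$ be a line summand of $\End(W)$. The inclusion of $M$ and the projection onto it give maps $W\to W\otimes M\to W$ whose composite has trace $1$. The composite is not nilpotent, so it is invertible, and $M$ is torsion. Hence on a finite \'etale cover $\End(W)$ is trivial, and $W\cong N^{\oplus w}$ for a line bundle $N$, with $w\ge2$.

As in \cite{Be}, the Lie bracket gives a summand of the tangent bundle a partial connection along any complement. Using two copies of $N$ we get a full connection on $N$. Thus $Y$ is a torus quotient, say by the group $\Gamma$. Since $\End(T_Y)$ is split, the conjugation action of the linear parts of $\Gamma$ is a sum of characters. So commutators in $\Gamma$ have scalar linear part. The scalar is $1$, because $\Gamma$ acts freely. The linear parts therefore commute, and $T_Y$ is split.
\end{proof}

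Now let $\pi:X\to Y$ be a $\pn r$-bundle, and let $L$ be a line bundle of degree $d$ on the fibres. The pair $(X,L)$ is associated with a principal bundle $P$ under the reductive group ${\mathsf G}=\Aut(\pn r,\sO(d))$. The Lie algebra $\mathfrak g$ consists of the operators of order at most one on $\sO(d)$. Let
$$\alpha\in H^1(\Omega_Y\otimes{\rm ad}\,P),\qquad \beta\in H^1(S^2\Omega_Y\otimes T_Y)$$
be the obstructions to a holomorphic connection on $P$ and to a torsion free one on $T_Y$. For $0\le j<k$, let $e_j$ be the class of the extension
$$0\to\gr^{j+1}\to F^j/F^{j+2}\to\gr^j\to0$$
coming from $J_k(L)$. It vanishes if $F^{j+1}$ is a direct summand of $J_k(L)$.

\begin{lemma}\label{classes}
We have $e_0=0$ if and only if $\alpha=0$. If two of the classes $e_j$ vanish, then $\alpha=\beta=0$.
\end{lemma}
\begin{proof}
For $y\in Y$, consider the pairs formed by the $1$-jet of a trivialization of $(X,L)$ which is the identity over $y$, and the $2$-jet of a chart $(Y,y)\to(T_yY,0)$ tangent to the identity. They form a torsor with class $(\alpha,\beta)$. Such a pair splits the $j$-th extension over $y$: it sends $p\otimes s$ to the jet of the product $ps$. Changing the pair by $(\omega\otimes\xi,\eta)$ changes the splitting, up to sign conventions, by
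$$\rho_j(\omega\otimes\xi,\eta):\ p\otimes s\longmapsto \omega p\otimes\xi s+\eta(p)\otimes s .$$
Here $\eta$ acts on polynomials as a quadratic vector field. Thus $e_j$ is the image of $\rho_j(\alpha,\beta)$ under the injection
$$H^1(Y,\pi_*{\mathcal Hom}(\gr^j,\gr^{j+1}))\to\Ext^1(\gr^j,\gr^{j+1}).$$

The maps $\rho_j$ come from equivariant linear maps for ${\rm GL}(T_yY)\times\mathsf G$, and injective equivariant maps have equivariant left inverses. So it is enough to compute kernels. Let $\xi_0=1,\xi_1,\dots$ be a basis of $\mathfrak g$, and suppose $\rho_j(\sum\omega_\nu\otimes\xi_\nu,\eta)=0$. Taking $p=\lambda^j$ gives $\omega_\nu=0$ for $\nu>0$, and
$$\omega_0\lambda+j\,\eta(\lambda)=0$$
for every linear form $\lambda$. Hence $\rho_i\oplus\rho_j$ is injective for $i\ne j$. The map $\rho_0$ does not involve $\eta$ and is injective in its first argument.
\end{proof}

\section{The examples}
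We treat in turn projective spaces, toric varieties, bundles with toric fibre, and the quadric surface.

\begin{proposition}\label{pn}
On $\pn r$ we have $J_m(\sO(a))\cong\sO(a-m)^\oplus$ if $a<0$ or $a\ge m$. If $0\le a<m$, then $J_m(\sO(a))=(H^0(\sO(a))\otimes\sO)\oplus K$, with an exact sequence
\begin{equation}\label{K}
0\to K\to\sO(a-m)^\oplus\to\sO^\oplus\to0 .
\end{equation}
The bundle $K$ is not split for $r\ge2$, and $K\cong\sO(-m-1)^{\oplus(m-a)}$ for $r=1$.
\end{proposition}
\begin{proof}
View local sections of $\sO(a)$ as homogeneous functions. The Taylor term of order $m$ defines a map $J_m(\sO(a))\to H^0(\sO(m))\otimes\sO(a-m)$. At $(1,0,\dots,0)$ it sends $x_0^{a-j}p$, where $p(x_1,\dots,x_r)$ is a form of degree $j\le m$, to $\binom{a-j}{m-j}x_0^{m-j}p$. The coefficient vanishes exactly when $j\le a<m$. This proves the first assertion.

If $0\le a<m$, the kernel consists of the jets of global sections. It maps isomorphically onto $J_a(\sO(a))$, so it is a summand. The image $K$ consists of the forms with vanishing $a$-jet, and the cokernel is the trivial bundle $J_a(\sO(m))\otimes\sO(a-m)$. For $r\ge2$ we get $H^1(K)\ne0$. For $r=1$ the forms in question are the multiples of the $(a+1)$-st power of the equation of the point, which gives the stated type.
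\end{proof}

For $r=1$ and $m=a+1$, the projection onto $K$ is Bol's invariant operator $d^{a+1}/dz^{a+1}:\sO(a)\to\sO(a)\otimes K_{\pn1}^{a+1}$. For every $m>a$, its prolongation identifies $K$ with $J_{m-a-1}(\sO(-a-2))$. On $Q=\pn1\times\pn1$ the map $s\mapsto(s,s_x,s_y,s_{xy};s_{xx};s_{yy})$ therefore gives
\begin{equation}\label{Q11}
J_2(\sO(1,1))\cong\sO^{\oplus4}\oplus\sO(-3,1)\oplus\sO(1,-3).
\end{equation}
Similarly, on $(\pn1)^r$ with projections $p_i$, the bundle
\begin{equation}\label{P1r}
J_2(\sO)\cong\sO\oplus\bigoplus_ip_i^*J_1(K_{\pn1})\oplus\bigoplus_{i<j}p_i^*K_{\pn1}\otimes p_j^*K_{\pn1}
\end{equation}
is split.

Let $Z$ be a smooth projective toric variety of dimension $r\ge0$, with primitive ray generators $v_\rho$ and invariant divisors $D_\rho$. Let $M=\sO(\sum a_\rho D_\rho)$. The complement $M^\times$ of the zero section is toric under a torus $\TT_M$ of dimension $r+1$, with ray generators $(v_\rho,a_\rho)$. We call $(Z,M)$ {\em admissible} if the distinct lines spanned by the vectors $(v_\rho,a_\rho)$ are linearly independent.

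\begin{proposition}\label{toric}
The bundle $J_1(M)$ is split if and only if $(Z,M)$ is admissible.
\end{proposition}
\begin{proof}
Consider the Atiyah bundle $\sA=J_1(M)^*\otimes M=T_{M^\times}/\comp^*$. The Lie algebra $\mathfrak t$ of $\TT_M$ trivializes $\sA$ over the open orbit. The elements of $\mathfrak t$ vanishing along $D_\rho$ form the line spanned by $(v_\rho,a_\rho)$.

If $\sA$ is split, Lemma \ref{equiv} gives a splitting whose summands are generically spanned by a basis $s_0,\dots,s_r$ of $\mathfrak t$. If $\sum c_is_i$ vanishes along $D_\rho$, so does each term. Hence each $(v_\rho,a_\rho)$ is proportional to some $s_i$.

Conversely, given such a basis, let $D_i$ be the sum of the $D_\rho$ along which $s_i$ vanishes. The resulting map $\bigoplus\sO(D_i)\to\sA$ is generically bijective. Both sides have determinant $-K_Z$, so it is an isomorphism.
\end{proof}

An admissible $M$ exists exactly when the $v_\rho$ lie on at most $r+1$ lines. This includes the Hirzebruch surfaces and the del Pezzo surfaces of degree $7$ and $6$. The pair $(Z,\sO)$ is admissible only for $Z=(\pn1)^r$.

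Let $Y$ be a compact K\"ahler manifold, possibly a point. A homomorphism from $\pi_1(Y)$ to the maximal compact subgroup of $\TT_M$ defines a compact K\"ahler manifold with a line bundle,
$$X=(\widetilde Y\times Z)/\pi_1(Y),\qquad L=(\widetilde Y\times M)/\pi_1(Y).$$
We call $(X,L)$ a {\em twisted product of $(Z,M)$ over $Y$}. Equivalently, it is associated with a principal $\TT_M$-bundle on $Y$ that has a holomorphic connection. When $Z$ is a point, $L$ is just a flat line bundle on $Y$.

\begin{proposition}\label{twisted}
For a twisted product, assume that $k=1$ or that $Y$ is a torus quotient. Then $J_k(L)=\bigoplus_j\gr^j$. This bundle is split if $T_Y$ and all $J_m(M)$ with $m\le k$ are split.
\end{proposition}
\begin{proof}
The local product structures are glued by constant elements of $\TT_M$, and a torus quotient has an affine atlas. So the local decompositions glue. By Lemma \ref{equiv}, a split $J_m(M)$ is equivariantly split, and then $J^\pi_m(L)$ is split.
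\end{proof}

\begin{proposition}\label{bundle}
Let $\pi:X\to Y$ be a $\pn r$-bundle with $r,\dim Y>0$. Let $L$ have degree $d\ne0,1$ on the fibres, and suppose that $J=J_k(L)$ is split. Then $(X,L)$ is a twisted product of $(\pn r,\sO(d))$ over $Y$, and $T_Y$ is split. If $k\ge2$, then $Y$ is a torus quotient.
\end{proposition}
\begin{proof}
On each fibre $J$ is the sum of the $\gr^j$. By Proposition \ref{pn}, $\gr^k$ has degree $d$, $\gr^{k-1}$ has degree $d-1$, and all other degrees are smaller. So $F^k=J^{\ge d}$ and $F^{k-1}=J^{\ge d-1}$ are direct summands. Lemma \ref{classes} gives $\alpha=0$, and $\beta=0$ if $k\ge2$.

Since $\gr^k$ and $\gr^{k-1}$ are split, so are $T_Y$ and $J_1^\pi(L)$, by Lemma \ref{end}. The components of $J_1^\pi(L)\to L$ define $r+1$ hyperplanes without a common point in each fibre. They reduce $P$ to the maximal torus $\TT_{\sO(d)}$ of $\mathsf G$. A holomorphic connection on $P$ projects to one on this reduction.
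\end{proof}

We turn to higher rank. Let $\pi:X\to Y$ be a $\pn1$-bundle, and suppose that $E$ has only the degrees $0$ and $-1$ on each fibre. Put $G=\pi_*E$ and $J=J_k(E)$. Locally over $Y$ we have $E=\sO^\oplus\oplus\sO(-1)^\oplus$. By Proposition \ref{pn} the degrees of $J$ lie between $-k-1$ and $0$, and
\begin{equation}\label{pieces}
J^{[0]}=\pi^*J_k(G),\qquad J^{[-i-1]}=\pi^*S^{k-i}\Omega_Y\otimes\bigl(J_i^\pi(E)/\pi^*G\bigr)\quad(0\le i\le k).
\end{equation}

A bundle on $Q$ has this property for both rulings exactly when there are sequences
\begin{equation}\label{two}
\begin{gathered}
0\to\sO\boxtimes G\to E\to\sO(-1)\boxtimes B\to0,\\
0\to G'\boxtimes\sO\to E\to B'\boxtimes\sO(-1)\to0,
\end{gathered}
\end{equation}
with bundles $G,B,G',B'$ on $\pn1$. We call $E$ {\em special} if moreover $G$ and $G'$ have only the degrees $0,-1$, the bundles $B$ and $B'$ have only the degrees $1,2$, and $H^1(E^*)=0$.

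Let $E_Q=\Omega_{\pn3}(1)|_Q$ be the kernel of the evaluation map $\sO^{\oplus4}\to\sO(1,1)$. It is special, with $G=G'=\sO(-1)^{\oplus2}$ and $B=B'=\sO(1)$. Its endomorphisms extend to the evaluation sequence and are therefore scalars, so it is indecomposable.

\begin{proposition}\label{quadric}
Let $E$ be an indecomposable bundle of rank at least two on $Q$ with sequences {\rm(\ref{two})}. Then $J=J_k(E)$ is split if and only if either $k=1$ and $E\cong E_Q$, or $k=2$ and $E$ is special.
\end{proposition}
\begin{proof}
Let $\pi$ be the second projection, and put $R_i=R^1\pi_*E(-i-1,0)$, so that $R_0=B$. The relative form of (\ref{sym}) and Proposition \ref{pn} give $R^1\pi_*(J_i^\pi(E)(i-1,0))=R_i$. Thus (\ref{pieces}) reads
\begin{equation}\label{Qpieces}
J^{[0]}=\sO\boxtimes J_k(G),\qquad J^{[-i-1]}=\sO(-i-1)\boxtimes R_i(2i-2k).
\end{equation}
The second sequence in (\ref{two}) gives
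\begin{multline}\label{R}
0\to H^0(B'(-i-1))\otimes\sO(-1)\to H^1(G'(-i-1))\otimes\sO\\
\to R_i\to H^1(B'(-i-1))\otimes\sO(-1)\to0 .
\end{multline}
Each statement has a counterpart for the other ruling.

Suppose that $J$ is split. Its summands $\sO(u,v)$ satisfy $-k-1\le u,v\le0$. The degrees of $G$ are at most $0$, since $\sO\boxtimes G\subset E$, and at least $-1$ by (\ref{Qpieces}). A summand of $B$ of degree at most $0$ would split off from $E$. Also $R_k$ has no positive degree, so (\ref{R}) forces $H^0(B'(-k-1))=0$. By symmetry, $G,G'$ have degrees in $\{0,-1\}$ and $B,B'$ have degrees in $[1,k]$. Write
$$G=\sO^{\oplus h}\oplus\sO(-1)^{\oplus g},\qquad G'=\sO^{\oplus h}\oplus\sO(-1)^{\oplus g'},\qquad h=h^0(E).$$

For $i=0$, sequence (\ref{R}) gives $\deg B=\deg B'$ and $g'=\rk B+\deg B'$. For $i=1$ it shows that $R_1$ is spanned, of degree $t=\deg B'-\rk B'$ and of rank $h+2g'-t$. As $E$ is not trivial, $g'>t$. Hence $R_1$ has a trivial summand, and $\sO(-2,2-2k)$ is a summand of $J$. On the other hand, the counterparts of (\ref{Qpieces}) and (\ref{R}) for $i=k$ show that the summands with $v=-k-1$ have $u\in\{0,-1\}$. So $2-2k\ge-k$, that is, $k\le2$.

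If $k=2$, the summands with $v=0$ are those of $J_2(G')\boxtimes\sO$, and they have $u\in\{0,-3\}$. Therefore
$$H^1(E^*)^*=H^1(E(-2,-2))=H^0(R_1(-2))=0,$$
and $E$ is special.

If $k=1$, then $B=B'=\sO(1)^{\oplus q}$ and $g=2q$. We have $h=0$, because $\Ext^1(\sO(-1,1),\sO)=0$. The first extension in (\ref{two}) is given by $2q$ elements of $\Ext^1(\sO(-1,1)^{\oplus q},\sO(0,-1))\cong\comp^{2q}$. They are independent, since $E$ is indecomposable. So $E$ is a sum of $q$ copies of the universal extension of $\sO(-1,1)$ by $\sO(0,-1)^{\oplus2}$, which is $E_Q$. Hence $E\cong E_Q$.

Conversely, $J_1(E_Q)$ is the kernel of $(\sO\oplus\Omega_Q)^{\oplus4}\to J_1(\sO(1,1))$. On $\sO^{\oplus4}$ this map is already onto, with kernel $\sO(-1,-1)$. Since $\Ext^1(\Omega_Q,\sO(-1,-1))=0$, we get the split bundle
$$J_1(E_Q)\cong\sO(-1,-1)\oplus\Omega_Q^{\oplus4}.$$

Finally let $k=2$ and let $E$ be special. Let $q_j$ and $q_j'$ be the multiplicities of $\sO(j)$ in $B$ and $B'$. From (\ref{R}) and $H^0(R_1(-2))=0$ we get
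$$R_1=\sO^\oplus\oplus\sO(1)^{\oplus q_2'},\qquad R_2=\sO^{\oplus(2h+3g')}\oplus\sO(-1)^{\oplus q_1'}.$$
So the sum of the pieces (\ref{Qpieces}) is
\begin{multline*}
\sO^{\oplus h}\oplus\sO(0,-3)^{\oplus(2h+3g)}\oplus\sO(-1,-3)^{\oplus q_1}\oplus\sO(-1,-2)^{\oplus q_2}\oplus\sO(-2,-2)^\oplus\\
\oplus\sO(-2,-1)^{\oplus q_2'}\oplus\sO(-3,-1)^{\oplus q_1'}\oplus\sO(-3,0)^{\oplus(2h+3g')}.
\end{multline*}
The other ruling yields the same sum. Hence on each line $\{x\}\times\pn1$ the bundle $J$ is isomorphic to the sum of the pieces (\ref{Qpieces}). Counting sections of all twists shows that the filtration splits on that line. For $u'>u$, an element of
$$\Ext^1(\sO(u,v),\sO(u',v'))=H^0(\sO(u'-u))\otimes H^1(\sO(v'-v))$$
which vanishes on all these lines is zero. So the filtration splits on $Q$, one step at a time.
\end{proof}

There are indecomposable special bundles of rank $4q$ for every $q\ge1$. To see this, let $V=H^0(\sO_{\pn1}(1))$. The natural map $S^2V\otimes\sO\to V\otimes\sO(1)$ is onto with kernel $\sO(-2)$. On $Q$ it gives surjections
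$$u:\sO(1,0)^{\oplus3q}\to\sO(1,1)^{\oplus2q},\qquad u':\sO(0,1)^{\oplus3q}\to\sO(1,1)^{\oplus2q}.$$
For $\phi\in{\rm GL}_{2q}$ put $E^*=\ker(u+\phi u')$. Then (\ref{two}) holds with $G=G'=\sO(-1)^{\oplus3q}$ and $B=B'=\sO(2)^{\oplus q}$. Since $V^{\otimes3}=S^2V\otimes V+V\otimes S^2V$, we have $H^1(E^*)=0$ for $\phi=1$, and so for general $\phi$. A decomposition of $E$ induces decompositions of $B$ and $B'$, say of ranks $b$ and $c$, for which $\phi$ is block diagonal. Such $\phi$ depend on at most $4b^2+4c^2+4bc<4q^2$ parameters.

\section{The main theorem}
Since $J_k$ commutes with direct sums, $J_k(E)$ is split if and only if this holds for each indecomposable summand of $E$. We now show that Section 2 contains all the examples.

\begin{theorem}\label{main}
Let $E$ be an indecomposable holomorphic vector bundle on a compact K\"ahler manifold $X$, and let $k\ge1$. Then $J_k(E)$ is a direct sum of line bundles if and only if one of the following holds.
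\begin{enumerate}
\item $k=1$, and $(X,E)$ is a twisted product of an admissible toric pair over a manifold with split tangent bundle.
\item $k\ge2$, and $(X,E)$ is a twisted product of $(\pn r,\sO(a))$ over a torus quotient with split tangent bundle, where $r\in\{0,1\}$, or $a\ge k$, or $a<0$.
\item $k=2$, and $(X,E)$ is a twisted product of $((\pn1)^r,\sO)$ over a torus quotient with split tangent bundle.
\item $k=2$ and $(X,E)=(\pn1\times\pn1,\sO(1,1))$.
\item $k=1$, $X=\pn1\times\pn1$, and $E=\Omega_{\pn3}(1)|_X$.
\item $k=2$, $X=\pn1\times\pn1$, and $E$ is special.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency follows from Propositions \ref{pn}, \ref{toric}, \ref{twisted} and \ref{quadric}, together with (\ref{Q11}) and (\ref{P1r}). For necessity we assume that $J=J_k(E)$ is split, and argue by induction on $n$.

\step{Step 1. The case where $X$ is not uniruled.}
Take slopes with respect to the class in (A). Let $E\to E'$ be a stable torsion free quotient of minimal slope $\mu$. Minimal slopes are additive in tensor products, so every summand of $J$ has degree at least $\mu$. Some line summand $H$ maps nontrivially to $E'$, and then $H\to E'^{**}$ is an isomorphism. Hence $E\cong H$ and $J\to E$ has a section. So $E$ is a flat line bundle, and $J=E\otimes J_k(\sO_X)$. For $k=1$ it follows that $T_X$ is split, which is case 1.

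Let $k\ge2$, and write $\sD=J_k(\sO_X)^*=\bigoplus M_i$, with $\deg M_i\le0$. We view $T_X$ as a subbundle of $\sD$. If a subsheaf $S\subset T_X$ admits a retraction $p:\sD\to S$, then
$$\nabla_vs=p(v\circ s)$$
is a holomorphic connection on $S$.

Let $W$ be the sum of the $M_i$ of degree zero, and let $T^0$ be the largest subsheaf of $T_X$ of degree zero. It is saturated in the polystable bundle $W$, hence a direct summand. So $T^0$ is split, it has a connection, and $T_X=T^0\oplus T'$ for some $T'$.

Suppose $T'\ne0$, and let $\mu'<0$ be its maximal slope. The bracket $\Lambda^2T^0\to T'$ vanishes. So the operators along $T^0$ form a subbundle $W'\subset\sD$ with graded pieces $S^jT^0$. The quotient $\sD/W'$ has maximal slope at most $\mu'$. Hence $W'=W$, and the remaining $M_i$ have degree at most $\mu'$. A saturated stable subsheaf of $T'$ of slope $\mu'$ maps nontrivially, hence isomorphically, to one of these $M_i$. It then has a connection, which contradicts $\mu'<0$. Thus $T_X=T^0$, and we are in case 2 with $r=0$.

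\medskip
From now on $X$ is uniruled.

\step{Step 2. An open subset $\pn r\times\Delta$.}
A general fibre $Z$ of the rational quotient of $X$ is a projective uniruled submanifold with trivial normal bundle \cite{Ca}. Let $f$ be a general member of a minimal covering family on $Z$. Then $f^*T_X=T_f^+\oplus\sO^\oplus$, where $T_f^+\subset f^*T_Z$ is ample and nonzero. Let $N_f\subset f^*\Omega_X$ be its annihilator. Let $G_f\subset f^*E$ be the part of highest degree, say $d$.

The bundles $(f^*J_m(E))(-d)$ have no positive degree, so their nonzero sections vanish nowhere. Hence a section of $(f^*J)(-d)$ which lies in $S^k\Omega_X\otimes E$ at one point does so everywhere. At every point of the curve we get
$$f^*J^{\ge d}\cap f^*(S^k\Omega_X\otimes E)=S^kN_f\otimes G_f .$$
Consider the vector fields on $Z$ whose contraction with $J^{\ge d}|_Z\cap(S^k\Omega_X\otimes E)|_Z$ is zero. They form a saturated subsheaf of $T_Z$. A general $f$ avoids its singular set, and pulls it back to $T_f^+$. By (B), $X$ contains a $\pn r$, $r\ge1$, with trivial normal bundle. Its deformations fill an open set $X^\circ\cong\pn r\times\Delta$.

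In what follows, $X^\circ$ may be any open set of this form. We claim that, after replacing $\Delta$ by a suitable smaller polydisc,
$$E|_{X^\circ}\cong\bigoplus\sO(a_i).$$
For $r=1$ it suffices to make the splitting type constant. Let $r\ge2$ and $0<i<r$. Since $J$ is split, (\ref{sym}) gives $H^i(X^\circ,E\otimes J_k(\sO(t)))=0$ for all $t$. The jet bundle of $\sO(t)$ on $\pn r$ pulls back to a summand of the one on $X^\circ$. By Proposition \ref{pn}, $H^i(X^\circ,E(t-k))=0$ for $t<0$ and for $t\ge k$. In particular $H^i(X^\circ,E)=0$, and then (\ref{K}) gives the vanishing for the remaining $t$. By Horrocks' criterion, $E$ is split on a very general fibre. Split bundles on $\pn r$ are rigid, so the claim follows.

Each $J_k(\sO_{\pn r}(a_i))$ is split. So if $r\ge2$, no $a_i$ lies in $[0,k-1]$. If $r=n$ we are in case 1 or 2. Assume from now on that $r<n$, and put $d=\max a_i$ and $a=-\min a_i$.

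\step{Step 3. The fibration.}
{\em Unless $k=1$ and all $a_i$ are zero, $X^\circ\to\Delta$ extends to a $\pn r$-bundle $\pi:X\to Y$. If $d\ne0$, then $E$ is a line bundle.}

For the first assertion it suffices to extend the tangent bundle along the fibres to a subbundle of $T_X$. This subbundle is integrable by analytic continuation, so (C) applies, and K\"ahler deformations of $\pn r$ are projective spaces.

Suppose $d\neq0$. By Proposition \ref{pn}, on $X^\circ$ we have
$$J^{\ge d}=S^kN\otimes E^{\ge d},$$
where $N$ is the conormal bundle of the fibres. The map $(N,E')\mapsto S^kN\otimes E'$ embeds a fibre product of Grassmann bundles as a closed submanifold of a Grassmann bundle of $J$. So $N$ and $E^{\ge d}$ extend to subbundles on $X$, and the equality persists. This gives $\pi$. A retraction $J\to J^{\ge d}$ restricts to $S^kN\otimes E\to S^kN\otimes E^{\ge d}$. Its normalized trace over $S^kN$ is a retraction $E\to E^{\ge d}$. Hence $E=E^{\ge d}$, and $E$ has rank one by Lemma \ref{end}.

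Suppose $d=0$, so that $r=1$. The vector fields whose contraction with $J^{\ge0}\cap(S^k\Omega_X\otimes E)$ is zero form a saturated invertible subsheaf $\sF\subset T_X$, equal to $T_{\pn1}$ on $X^\circ$. Let $\delta$ be a local generator. Let $W\subset J^*$ be the part of highest degree, and let $b$ be the number of $a_i$ equal to $-\max(a,1)$. We define a saturated subsheaf $S\subset E^*$ as follows.
\begin{itemize}
\item If $a\le1$, put $S=E^*$. Here $\rk W=k\rk E+b$.
\item If $a\ge2$, put $S=W\cap E^*$. Here $\rk S=b$ and $\rk W=(k+1)b$.
\end{itemize}
Outside the excluded case, $\rk W>\rk S$.

The operators $\sum_{j\le k}\delta^j\circ\lambda_j$ with $\lambda_j\in S$ form a subsheaf $W'\subset J^*$. It is saturated, because its graded pieces $\delta^j\otimes S$ are saturated in $S^jT_X\otimes E^*$. It contains $W$ on $X^\circ$, hence everywhere. At a zero $x$ of $\delta$, the value of such an operator is $\lambda_0(x)$. These values span a space of dimension at most $\rk S$, whereas $W$ is a subbundle of larger rank. So $\delta$ has no zero.

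\step{Step 4. Line bundles with $k=1$.}
Let $E=L$ have rank one, and let $k=1$. If $L$ is flat, then $T_X$ is split and we are in case 1. Assume that $L$ is not flat. The Atiyah bundle $\sA=J^*\otimes L$ is split, and there is an exact sequence
$$0\to\sO_X\stackrel\theta\longrightarrow\sA\to T_X\to0 .$$
Sections of $\sA$ are vector fields on the compact K\"ahler manifold $\widehat X={\mathbb P}(\sO\oplus L)$, and $\theta$ generates scalar multiplication on $L$. Let $\mathsf G$ be the group of (D) for $\widehat X$. Choose a maximal torus $\TT\subset\mathsf G$ containing the scalars, with Lie algebra $\mathfrak t$. It acts on $X$, $L$ and $\sA$.

Among the invariant splittings $\sA=\bigoplus M_i$ given by Lemma \ref{equiv}, choose one in which $\theta$ has the fewest nonzero components, say $s_0,\dots,s_m$. Each $s_i$ has a nonempty zero divisor $D_i$, since otherwise $\theta$ would have a left inverse. So $s_i$ lies in the Lie algebra of the centralizer of $\TT$ in $\mathsf G$. That centralizer is the product of $\TT$ and a unipotent group. Hence the semisimple part $t_i$ of $s_i$ lies in $\mathfrak t$, and $\sum t_i=\theta$.

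The subgroup acting as the identity on $\widehat X|_{D_i}$ is algebraic, so $t_i$ also vanishes on $D_i$, with multiplicities. Thus there is an equivariant endomorphism $\phi$ of $\sA$ with $\phi(s_i)=t_i$ for $i\le m$ and $\phi(M_i)=0$ for $i>m$. It fixes $\theta$. For large $\nu$ we have the invariant Fitting decomposition
$$\sA={\mathcal B}\oplus{\mathcal C},\qquad {\mathcal B}={\rm im}\,\phi^\nu\ni\theta,\qquad{\mathcal C}=\ker\phi^\nu .$$
Both summands are equivariantly split, so $\rk{\mathcal B}\ge m+1$ by minimality. Hence ${\mathcal B}={\rm im}\,\phi$, and $t_0,\dots,t_m$ are generically a basis of $\mathcal B$.

A subtorus fixing a hypersurface pointwise has dimension at most one. So each $t_i$ spans the Lie algebra of a one-dimensional subtorus. Together they generate a torus $\TT'$ of dimension $m+1$ containing the scalars. The subbundle ${\mathcal B}/\sO\theta\subset T_X$ is generically the tangent bundle of the orbits of $\TT'$. It is therefore integrable, and the closure $Z$ of a general orbit is a compact leaf. This leaf is unirational by (D). By (C) we get a submersion $\pi:X\to Y$ with $T_{X/Y}={\mathcal B}/\sO\theta$.

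Now $\pi^*T_Y\cong\mathcal C$, so $T_Y$ is split. The subbundle $\mathcal C$ lifts vector fields on $Y$ to $\TT'$-invariant fields on $L$. Their flows trivialize $(X,L)$ equivariantly, locally over $Y$. Thus $\TT'$ acts faithfully on $M=L|_Z$ with a dense orbit, so $Z$ is toric and $\TT'=\TT_M$. The transition maps commute with $\TT_M$ and hence lie in it. The resulting principal bundle has a holomorphic connection, given by $\mathcal C$. Finally $J_1(M)^*\otimes M={\mathcal B}|_Z$ is split, so $(Z,M)$ is admissible. This is case 1.

\step{Step 5. Line bundles with $k\ge2$.}
Let $E=L$, and let $\pi$ be given by Step 3. If $d\ne0,1$, Proposition \ref{bundle} gives case 2. So let $d\in\{0,1\}$. Then $r=1$. Bol's operator along the fibres gives
$$J/J^{\ge0}\cong J_{k-d-1}(L'),\qquad L'=L\otimes K_{X/Y}^{d+1},$$
so this bundle is split. The pairs $(X,L)$ and $(X,L')$ have the same principal bundle, and $L'$ has degree $-d-2$. If $k\ge d+2$, Proposition \ref{bundle} applied to $L'$ shows that $(X,L)$ is a twisted product over $Y$ and that $T_Y$ is split. If $k\ge d+3$, it gives case 2. Three pairs $(k,d)$ remain.

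If $(k,d)=(3,1)$, then $\alpha=0$, so $e_0=0$. Also $F^3=J^{\ge1}$ is a summand, so $e_2=0$. By Lemma \ref{classes}, $Y$ is a torus quotient, and we are in case 2.

If $(k,d)=(2,0)$, then $L=\pi^*L_Y$ with $L_Y$ flat, and $J^{\ge0}=\pi^*J_2(L_Y)$ is split. By induction $(Y,L_Y)$ is as in case 3 over some base $Y_0$, possibly with a point as fibre. Since $\pi_1(Y)=\pi_1(Y_0)$, the pair $(X,L)$ is as in case 3 too.

If $(k,d)=(2,1)$, then $F^2=J^{\ge1}$ is a summand. So $e_1=0$, and $T_Y$ is split by Lemma \ref{end}. Put $V=\pi_*L$, so that $(X,L)=({\mathbb P}(V),\sO(1))$. The natural map $J_2(V)\to\pi_*J$ is an isomorphism, as one sees on graded pieces. It identifies $S^2\Omega_Y\otimes V$ with $\pi_*F^2$, and $J_1(V)$ with $\pi_*J^{[0]}$. Hence $J_1(V)$ is split, and $J_2(V)\to J_1(V)$ has a section.

If $Y$ is not uniruled, $V$ is a sum of flat line bundles by Step 1. Then $(X,L)$ is a twisted product and $e_0=e_1=0$, which gives case 2. If $Y$ is uniruled, (E) gives $(X,L)=(\pn1\times\pn{n-1},\sO(1,1))$. Then $J_2(\sO_{\pn{n-1}}(1))$ is split, so $n=2$. This is case 4.

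\step{Step 6. Higher rank: the splitting type.}
Let $\rk E\ge2$. By Step 3 we have $d=0$ and $r=1$. We show that {\em $\pi$ exists, and $E$ has exactly the degrees $0$ and $-1$ on every fibre.}

First suppose that $k=1$ and all $a_i$ are zero. With the notation of Step 3, the symbol map $\sigma:W\to\sF\otimes E^*$ is an isomorphism on $X^\circ$. We claim that it is one everywhere. Then $E$ is split, a contradiction.

Suppose that $\det\sigma$ vanishes on a prime divisor $D$. The curves $\pn1\times\{y\}$ lie in a compact component of the Douady space \cite{F2}. Its general members are tangent to $\sF$, so only one passes through a general point. We obtain a modification $q:X'\to X$ and a map of compact manifolds $p:X'\to Y'$ whose general fibres are these curves. A bundle which is trivial on $X^\circ$ is a pullback over a dense Zariski open subset of $Y'$. There it has a canonical connection along $\sF$, compatible with morphisms and tensor products.

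Let $x$ be a general point of $D$, viewed also in $X'$. As $D$ misses $X^\circ$, it does not dominate $Y'$. Near $x$ it is thus a component of the zero set of a first integral of $\sF$. So there are coordinates $(z,w_1,\dots,w_{n-1})$ with $\delta=\partial_z$ and $D=\{w_1=0\}$.

Let $H$ be a line summand of $J^{\ge0}$. A nonzero local section of $p_*q^*H$ gives a horizontal section of $H$ near $x$. At a general point of $D$ it is a power of $w_1$ times a frame, and that frame is horizontal too. So the canonical connection of $J^{\ge0}$ extends across a general point of $D$. The same then holds for its subbundle $\sF^\perp\otimes E$, and for $E$, because the $dw_i$ are horizontal. The operators $\lambda\circ\nabla_\delta$, with $\lambda\in E^*$, are now sections of $W$ near that point. So $\sigma$ is onto there, and the claim follows.

We may therefore use the $\pn1$-bundle $\pi$ of Step 3. On any fibre $\ell$, the bundle $J|_\ell$ contains $\gr^k|_\ell=E|_\ell^\oplus$ and maps onto $J_k(E|_\ell)$. So the degrees of $E|_\ell$ lie between $-\max(a,1)$ and $0$.

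Suppose $a\ge2$. Since $J^{[-a-k]}$ has rank $(k+1)b$, the bundle $\sO(-a)$ occurs at most $b$ times in $E|_\ell$. By semicontinuity it occurs exactly $b$ times. We get a quotient bundle $E\to A$, equal to $\sO(-a)^{\oplus b}$ on each fibre, with $J^\pi_k(A)=J^{[-a-k]}$. Hence $J_k^\pi(E)\to J_k^\pi(A)$ has a section. Put $\widetilde A=J_k^\pi(J_k^\pi(A)^*)^*$. The relative form of (\ref{sym}) gives
$$\Hom(J_k^\pi(A),J_k^\pi(\sG))=\Hom(\widetilde A,\sG),$$
naturally in $\sG$. So the map $\epsilon:\widetilde A\to A$ corresponding to the identity lifts to $E$. On a fibre, $\epsilon$ is a sum of $b$ copies of a nonzero map $\sO(-a)^\oplus\to\sO(-a)$, by Proposition \ref{pn}. It is equivariant for the reductive group $\Aut(\pn1,\sO(-a)^{\oplus b})$, so it has an equivariant section, and hence a section on $X$. Thus $A$ is a proper summand of $E$, which is absurd.

So $a\le1$, and (\ref{pieces}) applies. If $a=0$, then $k\ge2$ and $J^{[-2]}=\pi^*S^{k-1}\Omega_Y\otimes K_{X/Y}\otimes E$, which contradicts Lemma \ref{end}. Hence $a=1$.

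\step{Step 7. Higher rank: the quadric.}
We now have an exact sequence
$$0\to\pi^*G\to E\to A\to0,$$
where $G\ne0$, and $A\ne0$ has only the degree $-1$ on the fibres. By (\ref{pieces}) and Lemma \ref{end}, the bundles $J_k(G)$, $T_Y$ and $A$ are split. A retraction $J\to J^{[0]}$ restricts to a map
$$\Theta:S^k\Omega_X\otimes E\to\pi^*J_k(G),$$
which is the natural inclusion on $\pi^*(S^k\Omega_Y\otimes G)$. Taking traces as in Step 3 gives the following, over $Y$ or over any open subset.
\begin{itemize}
\item[$(*)$] Let $G_1$ be a summand of $G$, and let $\sK\subset S^k\Omega_Y$ be a nonzero subbundle. If $\sK\otimes G_1$ is a direct summand of $J_k(G_1)$, then $\pi^*G_1$ is a direct summand of $E$.
\end{itemize}
Apply the induction hypothesis to an indecomposable summand $G_1$ of $G$. By $(*)$ and Proposition \ref{twisted}, $(Y,G_1)$ is not in cases 1--3 with a base of positive dimension. So $Y$ is toric. As $T_Y$ is split, $Y=(\pn1)^{n-1}$.

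Suppose $n\ge3$. Let $\ell$ be a general line in any one of the rulings of $Y$, and put $\Sigma=\pi^{-1}(\ell)$. Over a neighbourhood $\ell\times\Delta$, the data $G$, $X$ and $A$ are pulled back from $\ell$. By $(*)$ with $\sK=S^k\Omega_\Delta$, we have $E=\pi^*G\oplus A$ near $\Sigma$. It follows that $J_k(A|_\Sigma)$ is split. Proposition \ref{bundle} for $\Sigma\to\ell$ gives $k=1$, $\Sigma=\pn1\times\ell$ and $A|_\Sigma=\sO(-1,0)^\oplus$.

An admissible line bundle on $Y$ has degree zero on some ruling, since $2(n-1)>n$. By $(*)$ it cannot be a summand of $G$. So by induction $Y=Q$ and $G=E_Q^\oplus$. Write $J^{[-2]}=K_{X/Y}\otimes\pi^*C$. The bundle $C$ is split and contains $G$. By (\ref{pieces}), $C|_\ell=G|_\ell\oplus\sO^\oplus$ for general lines of both rulings. Its summands are therefore $\sO(u,v)$ with $u,v\in\{0,-1\}$. The sequence defining $E_Q$ shows that $E_Q$ has nonzero maps only to the trivial ones. This is impossible, because $E_Q|_\ell=\sO^{\oplus2}\oplus\sO(-1)$ is a direct summand of $C|_\ell$.

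Thus $Y=\pn1$, and $X$ is a Hirzebruch surface ${\mathbb F}_e$. Suppose $e>0$. The complement of two disjoint sections is $(\comp^2\setminus0)/\mu_e$. This gives an \'etale map $\nu:\comp^2\setminus0\to X$ over $\pn1$. If a line bundle $M$ has degree one on the fibres, then $\pi_*M=\sO(t)\oplus\sO(t-e)$ is a summand of $(\pi\nu)_*\nu^*M=\bigoplus_s\sO(s)$. So $\nu^*$ is injective on $H^1(M)$. It follows that $\nu^*\pi^*G\to\nu^*E$ has no left inverse.

Algebraic bundles on $\comp^2\setminus0$ extend uniquely to bundles on $\comp^2$, and so do their morphisms. The extension of the last map cannot be injective at the origin. Write $G=\bigoplus\sO(g_i)$. Then some nonzero constant combination $s$ of the standard generators of $\nu^*\pi^*G$ vanishes at the origin as a section of $\nu^*E$. The bundle $\nu^*\pi^*\Omega_Y$ is generated by $\omega=x_0dx_1-x_1dx_0$, which also vanishes there. Hence $\Theta(\omega^k\otimes s)$ vanishes to order at least $k+1$.

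On the other hand, by Proposition \ref{pn} each inclusion $\sO(g_i-2k)\to J_k(\sO(g_i))$ has a component which is a nonzero form of degree at most $k$. So $\Theta(\omega^k\otimes s)$ vanishes to order at most $k$. This contradiction shows that $X=Q$.

Step 6 applies to both rulings of $Q$, so $E$ has sequences (\ref{two}). Proposition \ref{quadric} gives case 5 or case 6.
\end{proof}

For equal summands we obtain the theorem of \cite{DS} in every rank and on every compact K\"ahler manifold.

\begin{corollary}
We have $J_k(E)\cong H^\oplus$ for a line bundle $H$ if and only if either $X$ is a torus, $H$ is flat and $E\cong H^\oplus$, or $(X,E,H)=(\pn n,\sO(a)^\oplus,\sO(a-k))$ with $a\ge k$ or $a<0$.
\end{corollary}
\begin{proof}
Sufficiency is in Section 2. If $X$ is not uniruled, each indecomposable summand of $E$ is a flat line bundle $L$, and $L\oplus(\Omega_X\otimes L)$ is a summand of $J_k(E)$. So $L\cong H$ and $\Omega_X$ is trivial, and $X$ is a torus. If $X$ is uniruled and $r<n$ in Step 2, then $J_k(E)|_{\pn r}$ has the summands $\sO(a_1)$ and $J_1(\sO(a_1))$, which have different slopes. So $X=\pn n$, $E$ is split, and Proposition \ref{pn} applies.
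\end{proof}

The K\"ahler hypothesis cannot be dropped from either statement. Every $J_k(\sO)$ is trivial on a compact quotient of a complex Lie group by a discrete subgroup.

\end{document}
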